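\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{Lagrangian decomposition for all smooth Lagrangian cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slupinski and Stanton proved that, in a special symplectic representation over a field of characteristic not $2$ or $3$, a quartic form decides whether a vector is a sum of two non-orthogonal vectors of a certain Lagrangian cone. We extend this theorem to every Lagrangian cone with smooth projectivisation, over every field. One monic polynomial counts, with multiplicity, the decompositions of every vector. Outside characteristic $2$ its derivatives give the summands, in a range of multiplicities which is optimal. We classify in all characteristics the cones for which this polynomial has degree one, and for these we obtain a decomposition theorem over every commutative ring. Over an algebraically closed field of characteristic zero, every vector is a sum of at most three vectors of any nonlinear smooth Lagrangian cone.
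\end{abstract}
\maketitle

\section{Introduction}

A general complex binary cubic is a sum of two cubes, and a general complex three-form in six variables is a sum of two decomposable forms \cite{Hi}. Slupinski and Stanton \cite{SS} explained both facts by a theorem on special symplectic representations (SSRs) over a field $k$ of characteristic not $2$ or $3$. Such a representation $(V,\omega)$ has covariants $\mu,\Psi,Q$ of degrees $2,3,4$. Their theorem says that $A\in V$ can be written $A=B+C$ with $\mu(B)=\mu(C)=0$ and $q=\omega(B,C)\ne0$ exactly when $Q(A)$ is a nonzero square, and that then
\begin{equation}\label{SSformula}
9q^2=Q(A),\qquad B-C=-\frac{1}{3q}\Psi(A).
\end{equation}

The purpose of this paper is to show that a theorem of this kind needs no Lie algebra and no restriction on the characteristic. It is enough that the summands be taken from a Lagrangian cone $Z$ which is smooth away from its vertex (Definition \ref{defcone}). The cones of SSRs form a short list, whereas smooth Lagrangian cones include:
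\begin{itemize}
\item cones over Legendrian curves in $\PP^3$, among which every compact Riemann surface occurs \cite{Br};
\item cones over inhomogeneous Legendrian manifolds of every dimension \cite{LM,Bu};
\item the reductions modulo $2$ and $3$ of the cones of split SSRs.
\end{itemize}

By a \emph{decomposition} of $A$ we mean a pair $(B,C)$ of points of $Z$ with $A=B+C$ and $\omega(B,C)$ invertible. Its \emph{multiplicity} is the length of $Z\cap(A-Z)$ at $B$. Let $\delta$ be the number of unordered decompositions of a general vector over $\bar k$, counted with multiplicity.

\begin{maintheo}
Let $Z\subset V$ be a nonlinear smooth Lagrangian cone over any field $k$. There are forms $Q_i$ of degree $4i$ on $V$ such that
$$
P(A,T)=T^\delta-Q_1(A)T^{\delta-1}+\dots+(-1)^\delta Q_\delta(A)
$$
has the following properties.

\smallskip\noindent
(a) For every $A\in V$ and $q\in\bar k^*$, the number of decompositions of $A$ over $\bar k$ with $\omega(B,C)^2=q^2$, taken up to order and with multiplicity, is the multiplicity of $q^2$ as a root of $P(A,T)$.

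\smallskip\noindent
(b) Suppose that $\operatorname{char}k\neq2$ and $\omega$ is nondegenerate. If $q^2\ne0$ is a simple root, the decomposition with $\omega(B,C)=q$ is defined over $k$ iff $q\in k$, and it is given by
$$
B,C=\frac12\Bigl(A\pm\frac{\nabla P(A,q^2)}{2q\,\partial_TP(A,q^2)}\Bigr),
\qquad\text{where }\ \omega(v,\nabla P)=d_AP(v).
$$
At a multiple root the decompositions are given by the linear factors of the lowest order term of $P(A+v,(q+t)^2)$, provided that the characteristic is zero or exceeds their multiplicities. This proviso is optimal.

\smallskip\noindent
(c) One has $\delta=1$ iff $Z$ becomes over $\bar k$ one of the standard cones of Example \ref{standard}. In characteristic not $2$ or $3$ this holds iff $Z$ is the cone of an SSR.
\end{maintheo}

For an SSR one has $P=T-Q/9$ and $\nabla P=-\frac23\Psi$, so (a) and (b) become the theorem of \cite{SS}. We use that theorem to see that $\delta=1$ in this case. The standard cones are defined over $\ZZ$, and for them Theorem \ref{ring} gives a criterion and a formula over every commutative ring, with neither $2$ nor $3$ inverted.

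The last section deals with vectors which have no decomposition. Three summands always suffice over an algebraically closed field of characteristic zero (Theorem \ref{three}). When $\delta=1$ and $\omega$ is nondegenerate, we find the least number of summands over any field with at least four elements (Theorem \ref{rank}). For $\delta>1$ we do not know whether three summands suffice in positive characteristic, and we have no formula for the summands in characteristic $2$.

The closest earlier work is that of Ye \cite{Y1}, over $\CC$. He shows that $\omega(B,C)^2$ is holomorphic on the secant incidence variety of a smooth Legendrian variety, and that its norm, our $Q_\delta$, is a form of degree $4\delta$. He uses this to bound the degree of the dual variety and deduces (c) for irreducible complex cones \cite[Theorem 2, Corollary 1.2]{Y1}. Thus the use of symmetric functions of the values $\omega(B,C)^2$, and the complex case of (c), are due to him. What we add is the exact count and the recovery of the summands at \emph{every} vector, which rest on a finiteness statement (Proposition \ref{finite}), and a different proof of (c) which works in all characteristics.

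For Freudenthal triple systems in characteristic not $2$ or $3$, decomposition goes back to Ferrar \cite{Fe}. Pollack \cite{Po} has an integral version over domains of characteristic zero, and individual representations have been treated over all fields, for instance three-forms in \cite{Re}. In the setting of Theorem \ref{three}, the general bound of \cite{BT} gives four summands, and three was known for curves and homogeneous varieties \cite{BHMT}.

\medskip
\emph{Unless we say otherwise, $k$ is a field of arbitrary characteristic.}

\section{Smooth Lagrangian cones}

\subsection{Definition and background}
In the following definition $k$ may also be $\ZZ$. Let $V$ be a free $k$-module of rank $2n\ge2$ with an alternating form $\omega$. Let $X\subset\PP(V)$ be a nonempty closed subscheme, smooth over $k$ of pure relative dimension $n-1$. We write $\hat X\subset V$ for its affine cone, $Z=\hat X\setminus\{0\}$, and $T_B\subset V$ for the tangent space to $Z$ at $B$.

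\begin{defi}\label{defcone}
We call $Z$ a \emph{smooth Lagrangian cone} if:
\begin{itemize}
\item[(L1)] the function $q=\omega(B,C)$ on $Z\times Z$ lies in the cube of the ideal of the diagonal;
\item[(L2)] no geometric point of $Z$ lies in the kernel of $\omega$.
\end{itemize}
It is \emph{linear} if $\hat X$ is a linear subspace.
\end{defi}

By the next lemma this is the usual notion when $\omega$ is nondegenerate and $\operatorname{char}k\ne2$. We allow a kernel because one appears, for example, for binary cubics modulo $3$.

\begin{lem}\label{basic}
(i) Condition (L1) implies that all the $T_B$ are isotropic. The converse holds if $\operatorname{char}k\neq2$.

\noindent(ii) Let $Z_1,Z_2$ be components of a smooth Lagrangian cone over $\bar k$. If $\omega(Z_1,Z_2)=0$, then $\omega$ is nondegenerate and $Z_1=Z_2$ is linear.
\end{lem}
\begin{proof}
(i) For the first assertion, evaluate $q$ at $(B+\epsilon u,B+\epsilon'v)$ with $u,v\in T_B$ and $\epsilon^2=\epsilon'^2=0$. For the converse, let $\cI$ be the ideal of the diagonal. Since $B\in T_B$ we have $\omega(B,T_B)=0$, so $q\in\cI^2$. Exchanging the factors acts trivially on $\cI^2/\cI^3$ and sends $q$ to $-q$. Hence $2q\in\cI^3$.

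(ii) By (L2) the projection $\hat X\to V/\ker\omega$ is finite. The images of $Z_1,Z_2$ therefore span orthogonal subspaces $L_1,L_2$ of dimension at least $n$. This forces $\ker\omega=0$ and $Z_i=L_i\setminus\{0\}$. By (i), $L_2=L_1^\perp=L_1$.
\end{proof}

Let $U\subset Z\times Z$ be the open set where $q$ is invertible. It is affine, being a principal open subset of $\hat X\times\hat X$. As $\omega(B,B)=0$, the involution $\sigma(B,C)=(C,B)$ acts freely on $U$. Hence $W=U/\sigma$ is smooth and affine, and $U\to W$ is an \'etale double cover. Both map to $V$ by $A=B+C$. The fibres are the schemes of ordered and unordered decompositions.

\subsection{Examples}
Suppose that $\operatorname{char}k\ne2,3$ and $\omega$ is nondegenerate. An SSR consists of a Lie algebra $\mathfrak m\subset\mathfrak{sp}(V,\omega)$ and an equivariant symmetric bilinear map $B_\mu:V\times V\to\mathfrak m$ satisfying
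$$
2B_\mu(A,B)C-2B_\mu(A,C)B=2\omega(B,C)A-\omega(A,B)C+\omega(A,C)B.
$$
Its covariants are $\mu(A)=B_\mu(A,A)$, $\Psi(A)=\mu(A)A$ and $Q(A)=\frac32\omega(A,\Psi(A))$. We need three further facts from \cite{SS}. If $B\neq0$ and $\mu(B)=0$, then $\ker d\mu_B$ is Lagrangian (Corollary 2.4 and the proof of Proposition 3.4). If $\mathfrak m\neq\mathfrak{sp}(V,\omega)$, then $Q\not\equiv0$ (Corollary 2.3). Finally (Proposition 2.2), with $B_Q$ the polar form of $Q$,
\begin{multline}\label{mufromQ}
\omega(D,B_\mu(A,B)C)=\tfrac23B_Q(A,B,C,D)\\
+\tfrac12\omega(A,C)\omega(D,B)+\tfrac12\omega(B,C)\omega(D,A).
\end{multline}

\begin{prop}\label{ssr}
For an SSR with $Q\not\equiv0$, the scheme $Z_\mu=\mu^{-1}(0)\setminus\{0\}$ is a smooth Lagrangian cone, and $W\cong\{Q\ne0\}$.
\end{prop}
\begin{proof}
We may take $k=\bar k$. By the theorem of \cite{SS} and \eqref{SSformula}, $U_{\rm red}$ is isomorphic to $\{(A,q):9q^2=Q(A)\ne0\}$, which has pure dimension $2n$. In particular $Z_\mu$ spans $V$, so each $B\in Z_\mu$ belongs to a pair $(B,C)\in U$. Then $\dim_BZ_\mu+\dim_CZ_\mu=2n$. Both tangent spaces are Lagrangian, so $Z_\mu$ is smooth of dimension $n$ at $B$. Lemma \ref{basic} gives (L1).
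\end{proof}

\begin{ex}\label{standard}
The \emph{standard cones} over $\ZZ$ are the following. The first is the union of the two summands of $\ZZ^n\oplus(\ZZ^n)^*$, without the origin. Over $\QQ$ it is the cone of the SSR with $\mathfrak m=\mathfrak{gl}_n$. The others are the cones over the split subadjoint varieties, where $\mathbf Q^m$ denotes a smooth quadric of dimension $m\geq1$:
$$
\begin{array}{c|cccccc}
X&v_3(\PP^1)&\PP^1\times\mathbf Q^m&LG(3,6)&Gr(3,6)&D_6/P_6&E_7/P_7\\ \hline
n-1&1&m+1&6&9&15&27\\
2n&4&2m+4&14&20&32&56
\end{array}
$$
Here $X$ is a flag scheme of a Chevalley group $G$, embedded in the projectivisation of the Weyl module $V=H^0(X,\cO(1))^*$. We refer to \cite[II.4, II.5, II.8]{Ja} for the embedding and for the fact that $H^0$ commutes with base change.

Let us check the axioms. The module $V_\QQ$ is an SSR, namely the degree one part of the Heisenberg grading of split $\mathfrak g_2$, $\mathfrak{so}_{m+6}$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$ \cite[\S2.4]{SS}. Each component of $\PP(Z_\mu)$ is $G$-stable, so it contains the unique closed orbit $X_\QQ$, and equals it by dimension. Normalise $\omega$ by $\omega(v_+,v_-)=1$, where $v_\pm$ generate the highest and lowest weight spaces. It is integral, because it is invariant and $v_+$ generates $V$ under the distribution algebra. Condition (L1) passes from $\QQ$ to $\ZZ$ since $\cO_{Z\times Z}/\cI^3$ is flat over $\ZZ$. Condition (L2) holds at $v_+$ in each characteristic, hence everywhere.

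Moreover $\omega$ is nondegenerate over $\ZZ[\frac16]$. Indeed, all weights have multiplicity one. Each weight which is not extreme has the form $\chi-\alpha$, with $\chi$ extreme and $\alpha$ a root such that $\langle\chi,\alpha^\vee\rangle\in\{2,3\}$. For such a weight, $\omega(e_{-\alpha}v_\chi,e_\alpha v_{-\chi})=\pm\langle\chi,\alpha^\vee\rangle$.
\end{ex}

\section{Lagrangian decomposition}

From now on $Z$ is a nonlinear smooth Lagrangian cone, so that $U\ne\emptyset$ by Lemma \ref{basic}. Let $S=k[V]$, with fraction field $K$. We regard elements of $S$ as functions of $A=B+C$.

\subsection{Finiteness}
The summands of a bounded vector can go to infinity, as happens when a secant tends to a tangent. But $q$ has degree two and vanishes to order three on the diagonal, so it then tends to zero. The following is an algebraic form of this observation.

\begin{prop}\label{finite}
Let $k$ be a field or $\ZZ$.

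\noindent(i) $\cO(U)$ is a finite module over $S[q,q^{-1}]$.

\noindent(ii) The function $q$ and the coordinates of $qB$ and $qC$ are integral over $S$.
\end{prop}
\begin{proof}
Let $\cR=k[\hat X\times\hat X]$, graded by total degree, so that $\cO(U)=\cR[q^{-1}]$. The ideal $\mathfrak a=S_1\cR$ defines the locus $B+C=0$. The automorphism $(B,C)\mapsto(B,-C)$ takes this locus to the diagonal and $q$ to $-q$. By (L1), the class of $q$ in $\cR/\mathfrak a^3$ is therefore supported at the origin, and is killed by a power of $\cR_+$. Thus there is a $j_0$ such that
\begin{equation}\label{key}
q\,\cR_{j+1}\subset S_3\,\cR_j\qquad\text{for all }j\ge j_0.
\end{equation}
By induction on the degree, $\cR_0,\dots,\cR_{j_0}$ generate $\cO(U)$ over $S[q,q^{-1}]$. This proves (i).

Put $j=j_0+1$. From \eqref{key} we get $q\cR_j\subset S_2\cR_j$ and $q\cR_1\cR_j\subset S_3\cR_j$. So the finite $S$-submodule of $\cO(U)$ generated by $\cR_j$ is stable under $q$ and under $q\cR_1$. It generates the unit ideal of $\cO(U)$, and the determinant trick gives (ii).
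\end{proof}

Over a field it follows that $U\to V$ and $W\to V$ have finite fibres. They are flat, being quasi-finite maps between smooth schemes of the same dimension. In particular $\delta=\dim_K\cO(W)\otimes_SK$ is finite and positive.

\subsection{The decomposition polynomial}
Let $P(A,T)$ be the characteristic polynomial of multiplication by $q^2$ on $\cO(W)\otimes_SK$. Its coefficients lie in $S$, since $q$ is integral and $S$ is normal. We write $m(B,C)$ for the multiplicity of a decomposition. To specialise $P$ to an arbitrary vector we describe the image of a finite map by a Fitting ideal, as in \cite{MP}.

\begin{theo}\label{count}
For every $A\in V\otimes\bar k$ there is an integer $l\ge0$ such that
\begin{equation}\label{product}
P(A,T)=T^l\prod_{\{B,C\}}\bigl(T-\omega(B,C)^2\bigr)^{m(B,C)},
\end{equation}
the product being over the unordered decompositions of $A$ over $\bar k$. The coefficient of $T^{\delta-i}$ in $P$ is a form of degree $4i$.
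\end{theo}
\begin{proof}
Let $\Lambda=S[T,T^{-1}]$ act on $M=\cO(W)$ by $T=q^2$. By Proposition \ref{finite}, $M$ is a finite $\Lambda$-module killed by a monic polynomial in $T$. The ring $\Lambda$ is regular of dimension $2n+1$. Since $W$ is smooth, $M$ has depth $2n$ at each maximal ideal of its support. By the Auslander--Buchsbaum formula, the torsion module $M$ is locally the cokernel of a square matrix. Its zeroth Fitting ideal is thus locally principal, hence principal because $\Lambda$ is factorial.

Choose a generator $P'\in S[T]$ not divisible by $T$. The Fitting ideal contains a power of the annihilator, so $P'$ divides a monic polynomial and may be taken monic.

Fitting ideals commute with base change. Moreover, if $T$ acts invertibly on a finite-dimensional vector space over a field $E$, the Fitting ideal over $E[T,T^{-1}]$ is generated by the characteristic polynomial. Applying this to $S\to K$ gives $P'=P$. Applying it to evaluation at $A$ shows that $P(A,T)$ is, up to a power of $T$, the characteristic polynomial of $q^2$ on the fibre of $W$ over $A$. This is \eqref{product}.

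Replacing $A$ by $cA$ multiplies all roots in \eqref{product} by $c^4$, which gives the last assertion.
\end{proof}

This proves part (a) of the main theorem.

\begin{cor}
Counted with multiplicity over $\bar k$, a vector $A$ has at most $\delta$ unordered decompositions. It has exactly $\delta$ iff $Q_\delta(A)\ne0$, and none iff $Q_1(A)=\dots=Q_\delta(A)=0$.
\end{cor}

\begin{ex}
Over $\CC$, let $X$ be the smooth quartic curve $\gamma(x)=(1,x,x^3,x^4)$, with coordinates $(a_0,a_1,a_3,a_4)$ and $\omega(a,b)=a_0b_4-a_4b_0-2a_1b_3+2a_3b_1$. Then $\omega(\gamma(x),\gamma(y))=(y-x)^3(x+y)$. If $A=u\gamma(x)+w\gamma(y)$, put $c=ux^2+wy^2$. One finds
$$
a_0a_4-c^2=uw(x^2-y^2)^2,\qquad a_0a_4-4a_1a_3+3c^2=uw(x-y)^4.
$$
The decompositions of a general $A$ correspond to the zeros of the Hankel determinant of $(a_0,a_1,c,a_3,a_4)$, that is, to the roots $c_i$ of
$c^3-(a_0a_4+2a_1a_3)c+a_0a_3^2+a_1^2a_4$. Hence $\delta=3$ and
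$$
P(A,T)=\prod_{i=1}^3\bigl(T-(a_0a_4-c_i^2)(a_0a_4-4a_1a_3+3c_i^2)\bigr).
$$
\end{ex}

\begin{rema}
Smoothness cannot be dropped. The cone over the cuspidal complex curve $\gamma(x)=(1,x^2,x^3,x^5)$ is Lagrangian for the form $a_0b_5-a_5b_0-5a_2b_3+5a_3b_2$. The vectors $B=\gamma(x)/(2x^3)$ and $C=-\gamma(-x)/(2x^3)$ have sum $(0,0,1,x^2)$, whereas $\omega(B,C)=-2/x$. Letting $x\to0$ shows that $q$ satisfies no monic equation over $S$.
\end{rema}

\subsection{Explicit description of the summands}
Since $\omega(B,dB)=\omega(C,dC)=0$, we have on $U$
\begin{equation}\label{hamilton}
dq=\omega(dB,C)+\omega(B,dC)=\omega(dA,C-B).
\end{equation}
This identity is familiar in special geometry \cite{Hi,FMY}. We use it also at the points where $U\to V$ is ramified.

\begin{theo}\label{summands}
Suppose $\operatorname{char}k\ne2$. Let $A_0\in V\otimes\bar k$ and $q_0\in\bar k^*$. Let $(B_i,C_i)$ be the decompositions of $A_0$ with $\omega(B_i,C_i)=q_0$, and $m_i$ their multiplicities. If the characteristic is zero or greater than every $m_i$, then the term of lowest total degree in $(v,t)$ of $P(A_0+v,(q_0+t)^2)$ is a nonzero constant times
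\begin{equation}\label{initial}
\prod_i\bigl(t+\omega(v,B_i-C_i)\bigr)^{m_i}.
\end{equation}
\end{theo}
\begin{proof}
We may take $k=\bar k$. As $\cO(U)=\cO(W)\oplus q\,\cO(W)$, the module $\cO(U)$ is obtained from the module $M$ of the previous proof by adjoining a square root of $T$ to $\Lambda$. Complete at $(A_0,q_0)$. Then $P(A_0+v,(q_0+t)^2)$ generates the Fitting ideal of the $k[[v,t]]$-module $\prod_iO_i$, where $O_i$ is the completed local ring of $U$ at $(B_i,C_i)$ and $t$ acts by $q-q_0$.

By flatness, $O_i$ is free of rank $m_i$ over $k[[v]]$. So $P(A_0+v,(q_0+t)^2)$ is a unit times $\prod_iF_i$, where $F_i(v,t)$ is the characteristic polynomial of $q-q_0$ on $O_i$. Fix $i$ and set
$$
h=q-q_0+\omega(v,B_i-C_i)\in O_i.
$$
Let $t^{m_i}+\sum_{j\ge1}c_j(v)t^{m_i-j}$ be the characteristic polynomial of $h$. It is enough to show that $c_j$ vanishes to order greater than $j$, and this can be checked on each line $v=\epsilon v_0$.

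The eigenvalues of $h$ on $O_i\otimes_{k[[v]]}k((\epsilon))$ are the conjugates of its images in the residue fields of this algebra. Such a field has the form $k((u))$, where $e=\operatorname{ord}_u\epsilon$ is at most $m_i$, and $O_i\to k[[u]]$ is a local homomorphism. By \eqref{hamilton},
$$
\frac{dh}{du}=\frac{d\epsilon}{du}\;\omega\bigl(v_0,(C-C_i)-(B-B_i)\bigr),
$$
which has order at least $e$. Since $h(0)=0$ and $1,\dots,e$ are invertible in $k$, we get $\operatorname{ord}_uh>e$. Thus every eigenvalue has order greater than one in $\epsilon$, and $c_j(\epsilon v_0)$ has order greater than $j$.
\end{proof}

When $\omega$ is nondegenerate, each linear factor of \eqref{initial} determines $B_i-C_i$, hence $B_i$ and $C_i$. If $A_0$ and $q_0$ are defined over $k$, the decompositions over $k$ thus correspond to the linear factors defined over $k$. At a simple root the lowest order term is $d_AP(v)+2q_0t\,\partial_TP$, so that $B-C=\nabla P/(2q_0\,\partial_TP)$. Together with the next example this proves part (b).

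\begin{ex}
Formula \eqref{initial} can fail at multiplicity $p$ in each odd characteristic $p$. Take $\omega(a,b)=a_0b_2-a_2b_0+a_1b_3-a_3b_1$. Let $X$ be the disjoint union of the smooth curve $\gamma(x)=(1,x,x^p,x^{p+1})$ and the line $\{a_0=a_1,\ a_2=-a_3\}$. The tangent spaces along $\gamma$ are spanned by $(1,0,x^p,0)$ and $(0,1,0,x^p)$. They are Lagrangian and pairwise complementary.

The vector $A_\epsilon=(1,0,1+\epsilon,-1)$ has decompositions with $C$ on the line and
$$
B=\frac{\gamma(x)}{1-x},\qquad\epsilon=\frac{x^p(1+x)}{1-x},\qquad q=1+\frac{2x^{p+1}}{(1-x)^2}.
$$
The one with $x=0$ has multiplicity $p$. All other decompositions of $A_0$ with $q=1$ have multiplicity one, and so contribute the factors predicted by \eqref{initial}. On the line $v=(0,0,\epsilon,0)$, the factor $F_i$ belonging to $x=0$ has lowest term $t^p$, whereas \eqref{initial} predicts $(t-\epsilon)^p$.
\end{ex}

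\section{Cones with a unique decomposition}

\subsection{Decomposition over commutative rings}
In characteristic $2$ a square root of the quartic cannot distinguish $B$ from $C$. It has to be replaced by a root of a quadratic equation whose discriminant is the quartic. For $k=\ZZ$ we define $\delta$ over $\QQ$. By Proposition \ref{ssr}, the next theorem then applies to all standard cones, with $R$ an arbitrary commutative ring.

\begin{theo}\label{ring}
Let $k$ be a field or $\ZZ$, and suppose $\delta=1$. There are a quadratic form $s$, a quartic form $r$ and a cubic map $\Phi:V\to V$, defined over $k$, with the following property. Put $\Delta=s^2-4r$. For any commutative $k$-algebra $R$, a vector $A\in V\otimes R$ has a decomposition over $R$ iff $\Delta(A)$ is invertible and
\begin{equation}\label{quadratic}
z^2-s(A)z+r(A)=0
\end{equation}
has a root in $R$. The roots then correspond bijectively to the decompositions, by
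$$
B=\frac{\Phi(A)+zA}{2z-s(A)},\qquad C=A-B,\qquad\omega(B,C)=2z-s(A).
$$
\end{theo}
\begin{proof}
Since $\cO(W)$ is torsion free over $S$ and $\delta=1$, we have $\cO(W)\subset K$. A $\sigma$-invariant function on $U$ which is integral over $S$ therefore lies in $S$. By Proposition \ref{finite}(ii), there are polynomial maps $\Delta,\Theta,\Gamma$ of degrees $4,4,6$ such that, on $U$,
\begin{equation}\label{covariants}
\Delta(A)=q^2,\qquad\Theta(A)=q\,B\wedge C,\qquad\Gamma(A)=q^2\,BC\in\operatorname{Sym}^2V.
\end{equation}
For $\Theta$ we have used $qB\wedge C=qB\wedge A$. By Proposition \ref{finite}(i), $\cO(W)$ is finite over the normal ring $S[\Delta^{-1}]$, and so is equal to it.

The Koszul complex $(S\otimes\Lambda^\bullet V,\ \cdot\wedge A)$ is exact in positive polynomial degree. As $\Theta\wedge A=0$, there is a cubic map $\Phi$ with $\Theta=\Phi\wedge A$. Then $(qB-\Phi(A))\wedge A=0$ on $U$. The vector $A$ vanishes nowhere on $U$, since $\omega(A,C)=q$. So there is a unique $z\in\cO(U)$, homogeneous of degree two, with
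$$
qB=\Phi(A)+zA.
$$
Applying $\sigma$ gives $-qC=\Phi(A)+z'A$, where $z'=\sigma^*z$. Subtracting gives $q=z-z'$.

Set $s=z+z'$ and $r=zz'$. These lie in $K$ and satisfy $s^2-4r=\Delta$. For each coordinate $a$ of $A$, the functions $az$ and $az'$ are integral over $S$, so $as$ and $a^2r$ lie in $S$. Using two different coordinates and the factoriality of $S$, we get $s,r\in S$.

Finally, \eqref{quadratic} defines an \'etale double cover of $W=\operatorname{Spec}S[\Delta^{-1}]$, with involution $z\mapsto s-z$. The map $(A,z)$ from $U$ to this cover is a morphism of $\ZZ/2$-torsors, hence an isomorphism. Taking $R$-points proves the theorem.
\end{proof}

\begin{ex}
For binary cubics, write $A=(a,b,c,d)$, with $X$ the curve $(1,x,x^2,x^3)$, and put $h=ac-b^2$. One can take
$$
s=ad-bc,\quad r=h(bd-c^2),\quad\Phi=-(hb,\ hc,\ hd,\ ad^2-2bcd+c^3).
$$
\end{ex}

\subsection{A normal form}
Let $k$ be a field and $\delta=1$. Then $U\to V$ is \'etale, so
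\begin{equation}\label{transverse}
V=T_B\oplus T_C\qquad\text{for all }(B,C)\in U.
\end{equation}
Since $Z$ spans $V$ over $\bar k$, condition (L2) shows that every geometric point of $Z$ occurs in such a pair.

Given $e,f\in Z(k)$ with $\omega(e,f)=1$, set $J=T_e\cap f^\perp$ and $J'=T_f\cap e^\perp$. We write the elements of
$$
V=ke\oplus J\oplus J'\oplus kf
$$
as $v=(a,x,y,d)$. Note that $a=\omega(v,f)$ and $d=\omega(e,v)$. The next lemma produces the parametrisation which is classical for the twisted cubic over a Jordan algebra (see \cite{LM}).

\begin{lem}\label{normal}
Let $f\in Z(k)$ and $Z_f=\{B\in Z:\omega(B,f)=1\}$. Projection is an isomorphism from $Z_f$ to the affine hyperplane $\omega(\cdot,f)=1$ of $V/T_f$. For any $e\in Z_f(k)$, its inverse has the form
$$
\nu(x)=(1,x,x^\#,N(x)),\qquad x\in J,
$$
with $x^\#$ homogeneous quadratic and $N$ homogeneous cubic.
\end{lem}
\begin{proof}
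We may take $k=\bar k$. Let $\cI_Z$ be the ideal of $Z$ in $V\setminus\{0\}$. If a polynomial $g$ lies in $\cI_Z^j$, its Taylor term of degree $j$ at $C\in Z$ is a form on $V/T_C$. As $Z$ is smooth, these terms vanish for all $C$ only if $g\in\cI_Z^{j+1}$. By \eqref{transverse}, the vectors $B$ with $(B,C)\in U$ have dense image in $V/T_C$. It follows by induction on $j$ that $g\in\cI_Z^j$ whenever $g(C+\epsilon B)=O(\epsilon^j)$ for all $(B,C)\in U$.

Now \eqref{covariants} gives
$$
\Theta(C+\epsilon B)=\epsilon^2\omega(B,C)\,B\wedge C,\qquad
\Gamma(C+\epsilon B)=\epsilon^3\omega(B,C)^2\,BC.
$$
So the components of $\Theta$ lie in $\cI_Z^2$ and those of $\Gamma$ in $\cI_Z^3$. Take $C=f$ and $B=(1,x,y,d)\in Z_f$. We see that $B\wedge f$ and $Bf$ are polynomials in $x$ of degrees at most $2$ and $3$ respectively. The same is then true of $y$ and $d$. Thus $Z_f$ lies in the graph of a polynomial map on $J$. It is closed and of dimension $\dim J$, so it is the whole graph.

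The graph is tangent to $J$ at $e$, so $y$ vanishes to order two at $x=0$. By (L1), $d=\omega(e,B)$ vanishes there to order three. Both are therefore homogeneous.
\end{proof}

\subsection{Classification}
We now prove part (c). Obtaining translations from homotheties is an idea from the theory of Euler-symmetric varieties \cite{FH}. For related arguments over $\CC$, including work of Ding and Luo, see \cite[\S4]{Y2}.

\begin{theo}\label{classification}
Over any field, the following are equivalent:

\noindent(i) $\delta=1$;

\noindent(ii) over $\bar k$, $(V,\omega,Z)$ is isomorphic to the base change of a standard cone.

\noindent If $\operatorname{char}k\ne2,3$, they are also equivalent to:

\noindent(iii) $\omega$ is nondegenerate and $Z=Z_\mu$ for an SSR on $(V,\omega)$ with $Q\not\equiv0$.
\end{theo}
\begin{proof}
(ii)$\Rightarrow$(i) follows from Theorem \ref{ring} over $\ZZ$, and (iii)$\Rightarrow$(i) from Proposition \ref{ssr}.

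(i)$\Rightarrow$(ii): Take $k=\bar k$. By Lemma \ref{basic}(ii), each pair of distinct components of $Z$ gives a component of $W$, and so does each nonlinear component. But $W$ is irreducible. Hence either $\hat X$ is a union of two complementary Lagrangian subspaces, which is standard, or $X$ is irreducible. Assume the latter.

\emph{Homogeneity.} For $e,f$ as in Lemma \ref{normal}, set
$$
\lambda_{e,f}(t)(a,x,y,d)=(a,tx,t^2y,t^3d).
$$
This takes $\nu(x)$ to $\nu(tx)$, so it preserves $X$. Let $G\subset GL(V)$ be the smooth connected group generated by all these cocharacters. On the affine space $X\setminus f^\perp\cong Z_f$, the cocharacter $\lambda_{e,f}$ acts by homotheties with centre $e$. Varying $e$, we see that this space lies in one orbit and that the orbit map has surjective differential. These open sets cover $X$ and meet one another. Hence $X\cong G/H$, with $H$ a smooth parabolic subgroup.

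A normal subgroup of $G$ contained in $H$ fixes $X$ pointwise. It consists of scalars, since $X$ is irreducible and spans $\PP(V)$. Thus $G$ is reductive and $H$ contains no simple factor of $G$.

\emph{The roots.} Fix $e,f$, write $\lambda=\lambda_{e,f}$, and let $H$ be the stabiliser of $[e]$. Choose in $H$ a maximal torus containing the image of $\lambda$, and a Borel subgroup containing this torus. Since $\lambda$ has weight $1$ on $T_{[e]}X$, every root of the unipotent radical $R_u(H)$ has $\lambda$-weight $-1$.

In the $i$th component of the Dynkin diagram choose a simple root $\alpha_i$ of $R_u(H)$, and let $\beta$ be another simple root of that component. The sums of the simple roots along the path from $\alpha_i$ to $\beta$, with and without $\beta$, are both roots of $R_u(H)$. So $\beta$ has $\lambda$-weight $0$, and $\alpha_i$ is unique. The highest root of the component has weight $-1$, so $\alpha_i$ has coefficient $1$ in it.

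\emph{The highest weight.} The module $V$ is generated by the highest weight vector $e$. Its weight $\varpi$ restricts to $\sum n_i\varpi_i$ on the derived group, where $\varpi_i$ is the fundamental weight of $\alpha_i$ and $n_i\ge1$. The lowest weight $w_0\varpi$ has the largest $\lambda$-weight, so it is the weight of $f$. The line $kf$ is a weight space of $\lambda$ and is therefore stable under the centraliser of $\lambda$. Hence $w_0\varpi$ is orthogonal to all simple roots other than the $\alpha_i$. This means that $-w_0\varpi_i=\varpi_i$.

Let $\rho_i$ be the coefficient of $\alpha_i$ in $2\varpi_i$. Comparing the $\lambda$-weights of $e$ and $f$ gives
$$
\sum_in_i\rho_i=3.
$$
The simple roots which have coefficient $1$ in the highest root and are fixed by $-w_0$ are the following, in Bourbaki's numbering and up to diagram automorphisms:
$$
\begin{array}{c|cccccc}
\text{type}&A_{2l-1}&B_l&C_l&D_l&D_{2l}&E_7\\ \hline
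\text{node}&l&1&l&1&2l&7\\
\rho&l&2&l&2&l&3
\end{array}
$$
Thus $\rho=1$ gives $\PP^1$, $\rho=2$ gives the quadrics of dimension at least three, and $\rho=3$ gives the last four varieties of Example \ref{standard}. The solutions of $\sum n_i\rho_i=3$ are exactly the polarised varieties of that example. For each of them $h^0(X,\cO(1))=2\dim X+2$, so the injection $V^*\to H^0(X,\cO(1))$ is bijective.

\emph{The form.} Let $\omega'$ be the standard form on $V$. As $Z_f$ spans $V$, the vectors $x^\#$ span $J'$. So the only linear forms vanishing to order three at $0$ along $\nu$ are the multiples of $\omega(e,\cdot)$. By (L1) for $\omega'$, we get $\omega'(e,\cdot)=c(e)\,\omega(e,\cdot)$ for every $e\in Z$. The function $c$ is regular on $X$, hence a nonzero constant, and a homothety of $V$ makes it $1$.

(ii)$\Rightarrow$(iii): The form $\omega$ is nondegenerate by Example \ref{standard}. Put $Q=9\Delta$, define $B_\mu$ over $k$ by \eqref{mufromQ}, and let $\mathfrak m$ be the span of its values. Consider the SSR identity, the equivariance of $B_\mu$ under its own values, and the vanishing of $\mu$ on $Z$. For a standard cone these are identities over $\ZZ[\frac16]$ which hold over $\QQ$. They therefore hold over $\bar k$, and so over $k$. We obtain an SSR with quartic $Q$ and $Z\subset Z_\mu$.

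If $B\in Z_\mu(\bar k)$, choose $C\in Z_\mu(\bar k)$ with $\omega(B,C)\ne0$. Then $\Delta(B+C)\ne0$, so $B+C$ has a decomposition in $Z$. Uniqueness in $Z_\mu$ gives $B\in Z$.
\end{proof}

Singular Lagrangian cones can have a unique decomposition for a \emph{general} vector \cite[Remark 3.3]{Y2}. Uniqueness for \emph{all} vectors, however, characterises SSRs with no smoothness assumption.

\begin{cor}
Let $V$ be a complex symplectic space. Let $Y\subset V$ be a reduced closed algebraic cone, Lagrangian at its smooth points and not a linear subspace. Then $Y$ is the zero set of $\mu$ for an SSR iff every vector has at most one unordered decomposition with summands in $Y$.
\end{cor}
\begin{proof}
Necessity is the theorem of \cite{SS}. Conversely, define $U$ and $W$ from $Y$ as before. They are nonempty, since otherwise $Y$ would span an isotropic subspace. The map $W\to V$ is injective and $W$ has pure dimension $2n$. So $W$ is irreducible and birational to $V$, and by Zariski's main theorem it is open in $V$. Hence $U$ is smooth. Since $Y$ spans $V$, every nonzero point of $Y$ occurs in a pair of $U$, and is thus a smooth point. Now apply Theorem \ref{classification}.
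\end{proof}

\section{Vectors without a decomposition}

\subsection{Three summands}
The induction in the following proof establishes a case of a theorem of Landsberg and Manivel on lines in Legendrian varieties \cite[Theorem 16]{LM}.

\begin{theo}\label{three}
Let $k$ be algebraically closed of characteristic zero, let $\omega$ be nondegenerate, and let $Z$ be any nonlinear smooth Lagrangian cone. Every vector of $V$ is a sum of at most three elements of $Z$.
\end{theo}
\begin{proof}
By the Lefschetz principle we may take $k=\CC$. If $X$ has two components $X_1,X_2$, they are disjoint. The addition map $\hat X_1\times\hat X_2\to V$ is then finite, hence surjective. So assume that $X$ is irreducible.

Since $\delta>0$, the secant variety of $X$ is $\PP(V)$. Since $X$ is smooth, the secant variety is the union of the secant and tangent lines. Suppose that $A\neq0$ is not a sum of at most three elements of $Z$. Then for each $D\in Z$ there is an $x\in Z$ with $A-D\in T_x$. By generic smoothness we can choose $x=x(D)$ holomorphically on a small open set $\Omega\subset Z$. As $Z$ spans $V$, we may assume that $\omega(A,D)\ne0$ on $\Omega$.

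Differentiate $\omega(x,A-D)=0$. Both $dx$ and $A-D$ lie in $T_x$, so $\omega(x,dD)=0$. Thus $x(D)\in T_D^\perp=T_D$. Shrinking $\Omega$, write it as the graph $\{(u,g'(u))\}$ of the differential of a function $g$, in a Lagrangian splitting $V=L\oplus L^*$. Then $x=(\xi,g''(\xi,\cdot))$ for a vector field $\xi(u)$. The relation $\omega(x,dx)=0$ is the case $j=3$ of
\begin{equation}\label{line}
g^{(j)}(\xi,\dots,\xi,\cdot)=0.
\end{equation}
If \eqref{line} holds for $j$, then $g^{(j)}(\xi,\dots,\xi)=0$ identically. Differentiating this, and using \eqref{line} to discard the terms in $d\xi$, gives \eqref{line} for $j+1$.

By Taylor's formula $D+tx\in Z$ for small $t$. Hence the span of $D$ and $x$ lies in $\hat X$, and $D\in T_x$. But then $A$ and $D$ both lie in $T_x$, so $\omega(A,D)=0$. This is a contradiction.
\end{proof}

\subsection{The least number of summands when $\delta=1$}
For a pair of complementary subspaces, or a cone without rational points, the question is trivial. The next theorem treats the remaining cones. For SSRs one has $\Theta(A)=\frac16A\wedge\Psi(A)$, and the reduction of $A$ used in the proof is the usual one for Freudenthal triple systems (see \cite{Kr}).

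\begin{theo}\label{rank}
Let $k$ have at least four elements. Suppose that $\delta=1$, that $Z$ is geometrically irreducible, and that $Z(k)\neq\emptyset$. Let $A\in V\setminus\ker\omega$.

\noindent(i) $A$ is a sum of at most three elements of $Z(k)$.

\noindent(ii) $A$ is a sum of at most two iff either $\Theta(A)=0$, or $\Delta(A)\neq0$ and \eqref{quadratic} has a root in $k$.

\noindent Moreover, some vector of $V$ is not a sum of at most two elements of $Z(\bar k)$.
\end{theo}
\begin{proof}
Lemma \ref{normal} provides rational pairs $(e,f)$. Applied to $(f,-e)$, it gives a second chart $\nu'(y)=(N'(y),y^\#,y,1)$, $y\in J'$. Neither $N$ nor $N'$ is zero, since $Z$ is irreducible. Evaluating $\nu(tx)$ and $\nu'(ty)$ at four values of $t$ shows that $Z(k)$ spans $V$.

We can therefore choose $f\in Z(k)$ with $\omega(A,f)=1$, and then $e\in Z_f(k)$ with $A-e\in T_f$. In the resulting coordinates $A=(1,0,y,d)$. For $u\neq v$ with $uv=-N'(y)$, set
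$$
B=\frac{(-v,\,y^\#,\,uy,\,u^2)}{u-v},\qquad C=\frac{(-u,\,y^\#,\,vy,\,v^2)}{v-u}.
$$
When $uv\neq0$ these are $\frac{u^2}{u-v}\nu'(y/u)$ and $\frac{v^2}{v-u}\nu'(y/v)$. The hypersurface $uv+N'(y)=0$ is irreducible, so $B$ and $C$ lie in $\hat X$ in all cases. Their sum is $(1,0,y,u+v)$. Since $|k|\geq4$, such $u,v$ exist in $k$. Then $A=B+C+(d-u-v)f$, which proves (i).

By density, \eqref{covariants} holds on all of $\hat X\times\hat X$. A sum of two orthogonal elements of $\hat X$ thus has $\Theta=0$. In view of Theorem \ref{ring}, it remains for (ii) to decompose a vector with $\Theta(A)=0$.

The polynomial $\omega(\nu'(\alpha y),\nu'(\beta y))$ has degree at most three in each of $\alpha,\beta$, and is divisible by $(\alpha-\beta)^3$ by (L1). Setting $\beta=0$ shows that it equals $(\alpha-\beta)^3N'(y)$. Hence $\omega(B,C)=v-u$. Taking $u+v=d$ for general $(y,d)$ over $\bar k$, we obtain the polynomial identity
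$$
\Theta(1,0,y,d)=(d,-y^\#,0,-N'(y))\wedge(1,0,y,d).
$$
If this vanishes, then $y^\#=0$, $d\,y=0$ and $N'(y)=-d^2$, whence $d=N'(y)=0$. The line $\nu'(ty)=f+ty$ then lies in $Z$. So $y\in\hat X$, and $A=e+y$ is the required sum.

Finally, take $x\in J$ with $N(x)\ne0$. Apply \eqref{covariants} to $-e/\epsilon$ and $\nu(\epsilon x)/\epsilon$, and specialise to $\epsilon=0$. This gives $\Delta(x)=0$ and $\Theta(x)=N(x)\,e\wedge x\neq0$. By \eqref{covariants}, $x$ is not a sum of two points of $\hat X$.
\end{proof}

\begin{rema}
The last assertion shows that the bound in Theorem \ref{three} is attained. The condition $|k|\ge4$ is also needed. The rational points of the twisted cubic do not span $V$ over $\mathbb F_2$. Over $\mathbb F_3$ they give a basis of $V$, so that sixteen vectors need four summands.
\end{rema}

\end{document}
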